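\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Srel}{S_{\rm rel}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Os}{O_*}
\newcommand{\sech}{\,{\rm sech}}

\title{Negative Relative Entropy and a Reversed Quantum Null Energy Condition\\ in Topologically Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we take the holographic entanglement entropy of topologically massive gravity (TMG) beyond the first law. Using the full nonlinear field equations, we derive an exact formula showing that the quantum null energy condition holds with the \emph{opposite} sign, for every Chern-Simons coupling $\mu\geq1$ and every extremal curve before its first conjugate point. We deduce that a solution has non-negative relative entropy on short intervals, in every conformal frame, if and only if it is Einstein near the boundary. This covers chiral gravity and log gravity, and requires no symmetry of the solution. We also obtain the second order relative entropy of a general perturbation for $\mu>1$, and evaluate it in closed form for massive and logarithmic waves.
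\end{abstract}

\tableofcontents

\section{Introduction}

Entanglement in a holographic field theory places strong constraints on its gravity dual. For a ball, the relative entropy with respect to the vacuum is
\be
\Srel=\Delta\langle H\rangle-\Delta S ,
\ee
where $H$ is the entanglement Hamiltonian. Its vanishing at first order is the entanglement first law, which is equivalent to the linearized field equations \cite{BCHM,LMV,FGHMV}. Its positivity at second order is the positivity of a canonical energy \cite{LV}, and restricts the bulk couplings \cite{BBKSS}. It is then natural to ask how much of a sick bulk theory this inequality rejects.

Topologically massive gravity \cite{DJT} is a good place to ask. With the AdS radius set to one, its action is
\be
I=\frac{1}{16\pi G_N}\int d^3x\sqrt{-g}\,(R+2)+\frac{1}{32\pi G_N\mu}\int\tr\Big(\Gamma\wedge d\Gamma+\frac23\Gamma\wedge\Gamma\wedge\Gamma\Big),
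\ee
and the central charges are $c_\pm=\frac{3}{2G_N}(1\pm\frac1\mu)$. For $\mu>1$ the massive graviton has negative energy \cite{LSS}. At $\mu=1$ there are logarithmic modes \cite{GJ,STvR} and other modes of negative norm \cite{GKP}. The entanglement entropy of an interval is the extremal value of length plus twist \cite{CDIP},
\be\label{CDIP}
S=\frac{1}{4G_N}\int_\gamma ds\,\Big(1+\frac1\mu\,\tilde n\cdot\nabla_t n\Big),
\ee
where $t$ is the unit tangent of the curve $\gamma$ and $n,\tilde n$ are its normals.

Cheng, Hung, Liu and Zhou \cite{CHLZ} found that the first law holds in TMG even when the unstable modes are turned on, and suggested that non-unitarity might appear at second order. Jiang \cite{Jiang} derived the linearized TMG equations from the first law and identified $\Srel$ with a quasi-local energy. He left open whether its positivity shows non-chiral TMG to be inconsistent. A related quadratic test for a five dimensional Chern-Simons term found no violation at the order computed \cite{BCH}. To our knowledge the sign of the massive graviton's contribution to $\Srel$ has not been determined, even at second order.

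We determine it in the nonlinear theory. Take $G_N>0$ and $\mu\ge1$, so that neither central charge is negative. Let $u$ be the boundary null coordinate with central charge $c_+$, and define at one end of an interval
\be\label{Qdef}
\Q=2\pi\langle T_{uu}\rangle-\partial_u^2S-\frac{6}{c_+}(\partial_uS)^2 .
\ee
The quantum null energy condition (QNEC) \cite{BFKLW}, in the conformal form of Wall \cite{Wall}, is $\Q\geq0$. We call an extremal curve \emph{regular} if it satisfies the norm bound of section \ref{regular}. The bound holds for short intervals, and continues to hold as the interval grows until its end points first become conjugate. Our results are the following.

\begin{enumerate}
\item On every regular curve in every asymptotically AdS solution, $\Q\le0$. The exact value is (\ref{Qexact}), and it vanishes only when one null component of the extrinsic curvature vanishes along the whole curve.
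\item In the absence of the logarithmic mode, $S$ on the regular branch is at least the entropy of the Einstein metric with the same stress tensor. In particular $\Srel\le0$ in a conformal frame where the stress tensor vanishes. The exact value is (\ref{Srelexact}).
\item Near a boundary point the following are equivalent: the metric is Einstein; the QNEC holds for short intervals; $\Srel\geq0$ for short intervals in every conformal frame.
\end{enumerate}
The last statement answers the questions of \cite{CHLZ,Jiang}. It also applies at the chiral point, and it rejects each non-Einstein solution individually.

We borrow the idea of reading $\Q$ from the displacement of the curve near the boundary from the holographic proof of the QNEC \cite{KL}. In Einstein gravity, Ba\~nados geometries saturate the QNEC \cite{EGSSS} and bulk matter spoils the saturation \cite{KKL}. The new ingredient here is the exact form (\ref{jacobi}) of the Jacobi equation of (\ref{CDIP}). As in \cite{CHLZ,Jiang}, we take (\ref{CDIP}) as the definition of the holographic entropy. Its replica derivation on non-Einstein backgrounds has subtleties \cite{CDIP} which we do not address. We always use the branch of curves connected to short intervals.

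In section \ref{second} we compute the second variation of the entropy functional. Section \ref{qnec} derives the formula for $\Q$, and section \ref{rel} applies it to the relative entropy. We conclude in section \ref{conclude}. The algebra of the variations and the estimates near the boundary are collected in two appendices.

\section{Second variation of the entropy functional in TMG}\label{second}

\subsection{Field equations and extremal curves}

We use a frame $E_0,E_\pm$ with inner product and cross product
\be
\langle E_0,E_0\rangle=\langle E_+,E_-\rangle=1,\qquad [E_0,E_\pm]=\pm E_\pm,\qquad [E_+,E_-]=E_0 ,
\ee
the other inner products being zero. The dreibein $e$, the dual spin connection $\omega$ and the tensor
\be
\sigma_{\mu\nu}=R_{\mu\nu}+2g_{\mu\nu}
\ee
are treated as vector valued one-forms. For such forms $[\alpha,\beta](X,Y)=[\alpha(X),\beta(Y)]-[\alpha(Y),\beta(X)]$. The TMG equations say that $\sigma$ is traceless and
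\be\label{structure}
de+[\omega,e]=0,\qquad d\omega+\tfrac12[\omega,\omega]+\tfrac12[e,e]=[e,\sigma],\qquad d\sigma+[\omega,\sigma]=\mu[e,\sigma].
\ee
The metric is Einstein when $\sigma=0$. We name the components of $\sigma$ by
\be
\sigma E_0=-2p\,E_0+m^+E_++m^-E_-,\qquad \sigma E_\pm=m^\mp E_0+p\,E_\pm+r^\mp E_\mp .
\ee

Along a spacelike curve we choose $E_0=t$. The functional (\ref{CDIP}) becomes
\be\label{functional}
4G_NS=\int_\gamma\Big(e^0+\frac{\omega^0}{\mu}\Big).
\ee
The relative sign is the one required by the first law, as we check in (\ref{firstorder}). The null components of the extrinsic curvature are $K^\pm=\omega^\pm(t)$, so that $\nabla_tt=-K^+E_++K^-E_-$. In local formulae we use a parallel normal frame, $\omega^0(t)=0$, and $\partial$ is the derivative with respect to proper length $s$.

Displace the curve by $J$ and rotate its frame by $\Omega$. Appendix \ref{appA} gives
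\be\label{firstvar}
4G_N\,\delta S=\frac1\mu\int ds\,(\E^+J^--\E^-J^+)+\Big[J^0+\frac1\mu\big(\Omega^0+K^+J^-+K^-J^+\big)\Big]_{\rm initial}^{\rm final},
\ee
where
\be
\E^\pm=(\mu\mp\partial)K^\pm-m^\pm .
\ee
The conditions $\E^\pm=0$ are the Mathisson-Papapetrou-Dixon equations \cite{CDIP,FLV}. We require the curve to meet the boundary orthogonally, with bounded $K^\pm$ and with its normal frame tending to the boundary coordinate frame. Boundedness removes the helices of \cite{FLV}, and gives
\be\label{Ksol}
K^+(s)=\int_s^\infty ds'\,e^{-\mu(s'-s)}m^+(s'),\qquad K^-(s)=\int_{-\infty}^s ds'\,e^{-\mu(s-s')}m^-(s').
\ee
In an Einstein metric the curve is therefore a geodesic. In general it is not.

\subsection{The Jacobi equation}

Now vary within a family of extremal curves. The linearization of $\E^\pm=0$ involves every component of $\sigma$, and its normal derivatives. The last equation in (\ref{structure}) removes the normal derivatives and cancels all terms containing $r^\pm$. The terms containing $m^\pm$ then cancel or combine into squares by $\E^\pm=0$. The calculation is given in appendix \ref{appA}, and its result is
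\be\label{jacobi}
PJ^++2\mu(K^+)^2J^-=0,\qquad P^\dagger J^-+2\mu(K^-)^2J^+=0 ,
\ee
where, with $U=2p+K^+K^-$,
\be
P=(\mu-\partial)(1-\partial^2)-(\partial U+U\partial),\qquad P^\dagger=(\mu+\partial)(1-\partial^2)+(\partial U+U\partial).
\ee
Here $\partial U$ acts as $f\mapsto\partial(Uf)$. No expansion in $\sigma$ has been made.

Two features of (\ref{jacobi}) control everything that follows. The first is that the mixing terms are squares. For a geodesic in Einstein gravity with matter, the coefficient $2(K^\pm)^2$ would be replaced by $-r^\pm$, which is minus a null-null Ricci component. The massive graviton thus acts like matter with negative null energy.

The second is that the geometry enters $P$ only through an antisymmetric operator. With $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and norm of $L^2(ds)$, every decaying $f$ obeys
\be\label{coercive}
(f,Pf)=\mu\big(\|f\|^2+\|\partial f\|^2\big).
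\ee

\subsection{Regular curves}\label{regular}

On a curve ending on the boundary, $K^\pm$, $U$ and their derivatives decay exponentially in $|s|$ (appendix \ref{appB}). The constant coefficient part of $P$ is invertible from the Sobolev space $H^3$ to $L^2$, by Fourier transformation. The remainder is compact, so $P$ has index zero. It has no kernel by (\ref{coercive}). Hence $P$ and $P^\dagger$ are invertible, however large $\sigma$ may be.

Define the compact operator
\be
N=2\mu\,K^-P^{-1}K^+
\ee
on $L^2$. We call the curve \emph{regular} if $\|N\|<1$.

To see what this means, suppose that (\ref{jacobi}) has a nonzero decaying solution, in which case we say that the end points are conjugate. Eliminating $J^-$ shows that $\chi=K^-J^+$ is nonzero and obeys $\chi=NN^\dagger\chi$. Conversely, such a $\chi$ produces a decaying solution. Since $\|N\|^2$ is the largest eigenvalue of $NN^\dagger$ and varies continuously with the curve, a family that starts out regular stays regular until the end points first become conjugate.

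There is also a simple sufficient condition. Put $f=P^{-1}K^+\chi$ in (\ref{coercive}) and use $2\sup f^2\le\|f\|^2+\|\partial f\|^2$. This gives $2\mu\sup|f|\le\|K^+\|\,\|\chi\|$. Together with (\ref{Ksol}),
\be\label{Nbound}
\|N\|\le\|K^+\|\,\|K^-\|\le\mu^{-2}\|m^+\|\,\|m^-\| .
\ee
The curves of short intervals are therefore regular. Their existence, and the precise meaning of ``short'', are given in appendix \ref{appB}.

\section{The quantum null energy condition}\label{qnec}

\subsection{Boundary conditions}

We work in Fefferman-Graham gauge,
\be
ds^2=\frac{1}{z^2}\big(dz^2+2\,du\,dv+h_{ij}\,dx^idx^j\big),
\ee
with the orientation $e^0=dz/z$, $e^+\simeq du/z$, $e^-\simeq dv/z$. For some $\delta>0$ we assume
\be\label{falloff}
h_{uu}=L_+(u)\,z^2+O(z^{2+\delta}),\qquad h_{uv}=O(z^{2+\delta}),\qquad h_{vv}=(L_-+b\log z)\,z^2+O(z^{2+\delta}).
\ee
The remainders keep their order under $z\partial_z$, $\partial_u$ and $\partial_v$.

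These are the usual expansions with all sources turned off \cite{STvR,HMT,CdBD}. For $\mu>1$ one has $b=0$ and $L_-=L_-(v)$, and the massive graviton first appears in $h_{vv}$ at order $z^{1+\mu}$. For $\mu=1$ one has $b=b(v)$, and $L_-$ may depend on both coordinates. Chiral gravity is the case $b=0$. The stress tensor is \cite{STvR,Jiang}
\be
2\pi\langle T_{uu}\rangle=\frac{c_+}{6}L_+,\qquad 2\pi\langle T_{vv}\rangle=\frac{c_-}{6}L_--\frac{b}{4G_N}.
\ee
We write $\Os(z^k)$ for $O(z^k)$ up to powers of $\log z$.

\subsection{Moving one end point}

Let the curve run from $(u_1,v_1)$ at $s=-\infty$ to $(u_2,v_2)$ at $s=+\infty$, and vary $u_1$. The functional is unchanged when the direction of the curve is reversed, so this treats either end of the interval. Reversal exchanges the labels $\pm$ of the normals.

Near the initial end, appendix \ref{appB} shows that
\be\label{curveexp}
u=u_1+\Os(z^2),\qquad v=v_1+\beta z^2+\Os(z^3),\qquad K^+=\Os(z),\qquad K^-=\Os(z^2)
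\ee
for some constant $\beta$. Let a hat denote the Fefferman-Graham frame. In that frame $t^-=2\beta z+\Os(z^2)$ and $t^+=\Os(z)$. The null normal tending to $\hat E_+$ is fixed by being null and orthogonal to $t$:
\be\label{normal}
E_+=\big(1+\Os(z^2)\big)\Big(\hat E_+-t^-\hat E_0-\tfrac12(t^-)^2\hat E_-\Big),
\ee
with relative corrections $\Os(z^2)$ in the last two coefficients. This normalizes the parallel frame.

Let $V=\partial/\partial u_1$ at fixed $z$, and $\beta'=\partial\beta/\partial u_1$. Then
\be
\hat e^+(V)=\frac1z+\Os(z),\qquad \hat e^-(V)=\Big(\beta'+\frac{L_+}{2}\Big)z+o(z),\qquad \hat\omega(V)=\frac{\hat E_+}{z}+\Os(z).
\ee
Projecting on the frame of the curve gives
\be\label{Jexp}
J^+=\frac1z+\Os(z),\qquad J^-=qz+o(z),\qquad q=\beta'+\frac{L_+}{2}-2\beta^2,
\ee
and $J^0=\langle t,\hat e(V)\rangle\to2\beta$. Likewise $\Omega^0\to2\beta$, because $\Omega^0$ differs from $\langle t,\hat\omega(V)\rangle$ by terms of order $t^\pm\delta t^\mp$.

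The terms $K^\pm J^\mp$ in (\ref{firstvar}) vanish as $z\to0$. The fixed end does not contribute either, since there $J^\pm=\Os(z)$. We are left with
\be
\partial_{u_1}S=-\frac{2\beta}{4G_N}\Big(1+\frac1\mu\Big)=-\frac{c_+}{3}\beta .
\ee
Substituting into (\ref{Qdef}) gives
\be\label{Qq}
\Q=\frac{c_+}{3}\,q .
\ee
As a check, in pure AdS $\beta=1/(2\Delta u)$ with $\Delta u=u_2-u_1$. This reproduces the term $\frac{c_+}{6}\log\Delta u$ of the vacuum entropy, and $q=0$.

\subsection{An exact formula}

It remains to compute $q$ from the Jacobi equation. Define
\be\label{J0}
J_0=J^++2\mu P^{-1}(K^+)^2J^- .
\ee
This is the unique solution of $PJ_0=0$ which decays at the final end and differs from $1/z$ by a decaying function at the initial end. For any two functions,
\be
fP^\dagger g-gPf=\partial\Big[(1+2U)fg-\mu(f\partial g-g\partial f)-\big(f\partial^2g-\partial f\partial g+g\partial^2f\big)\Big].
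\ee
Take $f=J_0$ and $g=J^-$. The bracket vanishes at $s=+\infty$. At $s=-\infty$ we may set $z\simeq e^s$, $f\simeq e^{-s}$ and $g\simeq qe^s$, so the bracket tends to $q-2\mu q-3q$. Using (\ref{jacobi}),
\be
2(\mu+1)\,q=\int ds\,J_0P^\dagger J^-=-2\mu\int ds\,(K^-)^2J_0J^+ .
\ee
The factor $\mu+1$ cancels against $c_+$ in (\ref{Qq}), and
\be
\Q=-\frac{1}{2G_N}\int ds\,(K^-)^2J_0J^+ .
\ee

The second equation in (\ref{jacobi}) gives $J^-=-2\mu(P^\dagger)^{-1}(K^-)^2J^+$. Inserting this in (\ref{J0}) and multiplying by $K^-$, we find $K^-J_0=(1-NN^\dagger)K^-J^+$. On a regular curve $0\le NN^\dagger<1$, and therefore
\be\label{Qexact}
\boxed{\ \Q=-\frac{1}{2G_N}\Big(K^-J_0,\ (1-NN^\dagger)^{-1}K^-J_0\Big)\ \le\ -\frac{1}{2G_N}\|K^-J_0\|^2\ \le\ 0 .\ }
\ee
Since $J_0$ is a nonzero solution of a linear ordinary differential equation, its zeros are isolated. So $\Q=0$ if and only if $K^-$ vanishes along the whole curve. This proves the first result, for all $\mu\ge1$ and with the logarithmic mode allowed.

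\section{Relative entropy}\label{rel}

Take $\Delta u=u_2-u_1$ and $\Delta v=v_2-v_1$ positive. The entanglement Hamiltonian is
\be
H=2\pi\int_{u_1}^{u_2}du\,\zeta_+T_{uu}+2\pi\int_{v_1}^{v_2}dv\,\zeta_-T_{vv},\qquad \zeta_+=\frac{(u-u_1)(u_2-u)}{\Delta u},
\ee
with $\zeta_-$ defined in the same way from $v$.

We recall two standard facts. First, a conformal transformation $(u,v)\to(f(u),g(v))$ acts as a bulk diffeomorphism preserving (\ref{falloff}). We call the image of a solution a \emph{conformal frame} for it. The diffeomorphism carries extremal curves to extremal curves. It moves the cutoff and boosts the boundary frame, which shifts $S$ by the state independent term $\frac{c_+}{12}\log f'+\frac{c_-}{12}\log g'$ at each end.

Second, the Einstein solutions are the Ba\~nados metrics, labelled by $L_+(u)$ and $L_-(v)$. Their entropy is $S_B=\sum_\pm\frac{c_\pm}{6}\log\psi_\pm$ up to the cutoff term \cite{SJY,EGSSS}. Here $\psi_\pm$ is the value at one end of the solution of Hill's equation $\psi''=L_\pm\psi$ that vanishes with unit slope at the other. We assume that this solution has no further zero on the interval, as is true for short intervals.

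Let $\mathcal G_\pm$ be the Dirichlet Green function of $-d^2/dx^2$ on the $u$ or $v$ interval. Its diagonal is $\zeta_\pm$. The Gel'fand-Yaglom formula $\psi_+=\Delta u\det(1+\mathcal G_+L_+)$, and its analogue for $\psi_-$, give
\be\label{banados}
\Srel^{B}=\sum_\pm\frac{c_\pm}{6}\Big[\tr\,\mathcal G_\pm L_\pm-\log\det(1+\mathcal G_\pm L_\pm)\Big].
\ee
Each bracket is a sum of terms $x-\log(1+x)$, so it is positive unless $L_\pm=0$.

This disposes of the couplings that we set aside. The sign of $\mu$ is a choice of orientation. If $0<\mu<1$ or $G_N<0$, one central charge is negative, and a Ba\~nados metric already has $\Srel<0$.

\subsection{Without the logarithmic mode}\label{nolog}

Let $b=0$. Using ratios of solutions of Hill's equations as new coordinates, we can pass to a conformal frame in which $L_+(u)$ and $L_-(u_2,v)$ vanish on neighbourhoods of $[u_1,u_2]$ and $[v_1,v_2]$. In this frame $\Delta\langle H\rangle=0$ and $\Srel=-\Delta S$.

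Keep $v_1,u_2,v_2$ fixed and move the initial end to $u_2-\lambda$, with $0<\lambda\le\Delta u$. For small $\lambda$ the interval is nearly null and its curve $\gamma_\lambda$ stays close to the boundary. Appendix \ref{appB} shows that $\gamma_\lambda$ is then regular, and that $\Delta S(\lambda)\to0$ as $\lambda\to0$. Suppose that the family remains regular up to $\lambda=\Delta u$. This is automatic in a small enough neighbourhood of any boundary point.

Define $\psi(\lambda)=\lambda\exp\big(6\Delta S(\lambda)/c_+\big)$. Then (\ref{Qdef}) and (\ref{Qexact}) give
\be
\frac{d^2\psi}{d\lambda^2}=-\frac{6}{c_+}\Q\,\psi\ \geq0,\qquad \lim_{\lambda\to0}\frac{\psi}{\lambda}=1 .
\ee
Thus $\psi$ is convex, vanishes at zero and has initial slope one. Integrating twice,
\be\label{Srelexact}
\boxed{\ \exp\Big(-\frac{6\Srel}{c_+}\Big)=1+\frac{6}{c_+}\int_0^{\Delta u}d\lambda\,\Big(1-\frac{\lambda}{\Delta u}\Big)\,|\Q(\lambda)|\,\psi(\lambda).\ }
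\ee
Hence $\Srel\leq0$, with equality if and only if $K^-=0$ on every $\gamma_\lambda$. Convexity also shows that $\psi/\lambda$ is non-decreasing. So $\Srel$ can only decrease as the interval grows along the null direction, which reverses the monotonicity of relative entropy too.

The difference $S-S_B$ is the same in all conformal frames, and equals $\Delta S$ in the frame just used. In an arbitrary frame we therefore have
\be\label{compare}
S\geq S_B,\qquad \Srel=\Srel^B-(S-S_B)\le\Srel^B .
\ee
At $\mu=1$ the function $L_-$ does not enter $S_B$. This proves the second result.

\subsection{With the logarithmic mode}\label{withlog}

Now let $\mu=1$ and suppose that $b\neq0$ at some boundary point. Choose a frame with $L_+=0$ near that point, and take an interval there with $\Delta u=\Delta v=\epsilon$ so small that $\tau=\langle T_{vv}\rangle$ has a fixed sign on it.

After rescaling to unit size, the metric differs from AdS by $\Os(\epsilon^2)$. The leading part of the difference is a wave with constant $L_-$ and $b$. The first law \cite{CHLZ}, or directly (\ref{firstorder}) below, gives
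\be
\Delta S=\frac{\pi}{3}\tau\,\epsilon^2+o(\epsilon^2).
\ee
So $\Delta S$ has the sign of $\tau$.

Next apply a transformation $v=g(\tilde v)$ which fixes $v_1$ and $v_2$. Since $c_-=0$, it leaves $\Delta S$ unchanged, and $\tau$ transforms without a Schwarzian term:
\be
\Delta\langle H\rangle=2\pi\int_{v_1}^{v_2}d\tilde v\,\zeta_-(\tilde v)\,g'(\tilde v)^2\,\tau(g(\tilde v)).
\ee
The only constraints are $g'>0$ and $\int g'=\Delta v$.

If $\tau<0$, concentrating $g'$ near the midpoint sends $\Delta\langle H\rangle$ to $-\infty$. If $\tau>0$, take $g'\propto1/(\zeta_-+\eta)$ with $\eta>0$. Then
\be
\int d\tilde v\,\zeta_-g'^2\le\Delta v^2\Big(\int\frac{d\tilde v}{\zeta_-+\eta}\Big)^{-1}\longrightarrow0\qquad(\eta\to0),
\ee
so $\Delta\langle H\rangle\to0$ while $\Delta S>0$ stays fixed. In both cases there is a conformal frame with $\Srel<0$.

\subsection{Only Einstein metrics survive}

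We now prove the third result. If the metric is Einstein near a boundary point $x_0$, then $\Q=0$ by (\ref{Qexact}), and $\Srel\geq0$ in every frame by (\ref{banados}).

Conversely, suppose that the QNEC holds at both ends of all short intervals near $x_0$. By (\ref{Qexact}), $K^-=0$ on their curves, for both directions of the curve. The same is true if we suppose instead that $\Srel\geq0$ for these intervals in every frame. Indeed section \ref{withlog} forces $b=0$, and the equality case of (\ref{Srelexact}) can then be applied from either end.

In both cases $K^+=K^-=0$. The curves are geodesics, and $\E^\pm=0$ gives $m^\pm=0$. In other words, their tangents are eigenvectors of $\sigma$.

Varying $u_1,v_1,u_2,v_2$ produces four normal Jacobi fields of the geodesic equation. They are independent, because each has its own growing null component at one of the two ends. They therefore span all normal Jacobi fields. It follows that the map
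\be
(u_1,v_1,u_2,v_2,s)\longmapsto(\gamma(s),t(s))
\ee
is a local diffeomorphism into the bundle of unit spacelike vectors. So at each point of these curves an open set of directions consists of eigenvectors of $\sigma$. Then $\sigma$ is a multiple of the identity, and being traceless it vanishes.

The curves fill a bulk neighbourhood of $x_0$ (appendix \ref{appB}), so the metric is Einstein there. If the QNEC is imposed on a larger open set of intervals with regular curves, the same argument gives $\sigma=0$ on the whole region that those curves sweep out.

\subsection{Second order, and exact waves}

Let $\mu>1$, and consider a family of solutions that passes through pure AdS. Both $K^\pm$ start at first order, so $\Q$ starts at second order. Expanding (\ref{banados}), (\ref{Srelexact}) and (\ref{compare}),
\be\label{fisher}
\Srel^{(2)}=\sum_\pm\frac{c_\pm}{12}\,\tr\,(\mathcal G_\pm L_\pm)^2-\frac{1}{2G_N}\int_0^{\Delta u}d\lambda\,\lambda\Big(1-\frac{\lambda}{\Delta u}\Big)\int ds\,(K^-J_0)^2 .
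\ee
Here $K^-$ is given by (\ref{Ksol}) with the linearized $\sigma$, evaluated on the AdS geodesic
\be
z=z_*\sech\, s,\qquad v=v_1+\frac{\Delta v}{2}(1+\tanh s),\qquad z_*^2=\frac{\lambda\Delta v}{2},\qquad J_0=\frac{e^{-s}}{2z_*}.
\ee
The holographic Fisher information is thus a difference of two non-negative forms. The boundary gravitons contribute with a plus sign and the massive graviton with a minus sign. There is no cross term.

As an example take the exact AdS wave \cite{ABH} whose only component is
\be
h_{vv}=F(z)=Lz^2+Az^{1+\mu}.
\ee
For any profile $F$, (\ref{structure}) gives $\hat e^+=(du+\frac12Fdv)/z$, $\hat\omega^+=\hat e^+-\frac12F'dv$, $\hat\omega^-=-\hat e^-$ and $\hat\omega^0=0$. The first order change of (\ref{functional}) is
\be\label{firstorder}
\delta S=\frac{1}{8G_N\mu}\int ds\,\big[(\mu+1)F-zF'\big]\frac{(\partial v)^2}{z^2}.
\ee
The massive mode drops out, and what remains is $\frac\pi3\langle T_{vv}\rangle\Delta v^2$. This is the first law.

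For the second order we need $\sigma_{vv}=-\frac12(F''-F'/z)=-\frac12A(\mu^2-1)z^{\mu-1}$, and the $v$ component of the normal $E_+$. The Killing vector $\partial_u$ is a Jacobi field in AdS, so $\langle\partial_u,E_+\rangle$ is a combination of $e^{\pm s}$. By (\ref{normal}) it equals $-z_*e^s/\lambda^2$, and so $E_+^v=-z^2z_*e^s/\lambda^2$. Then $m^-=\sigma_{vv}\,(\partial v)\,E_+^v$ and (\ref{Ksol}) give
\be
m^-=Ce^s\sech^{\mu+3}s,\qquad K^-=\frac{C}{\mu+2}\,e^{2s}\sech^{\mu+2}s,\qquad C=\frac{A(\mu^2-1)\Delta v\,z_*^{\mu+2}}{4\lambda^2}.
\ee
The integrals in (\ref{fisher}) are
\be
\int ds\,e^{2s}\sech^{2\mu+4}s=2^{2\mu+3}\frac{\Gamma(\mu+3)\Gamma(\mu+1)}{\Gamma(2\mu+4)},\qquad \int_0^{\Delta u}d\lambda\,\lambda^{\mu-2}\Big(1-\frac{\lambda}{\Delta u}\Big)=\frac{\Delta u^{\mu-1}}{\mu(\mu-1)},
\ee
and $\tr\,\mathcal G_-^2=\Delta v^4/90$. In terms of the proper length $l=\sqrt{2\Delta u\Delta v}$ of the interval, we obtain
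\be\label{wave}
\Srel^{(2)}=\frac{(\mu-1)\Delta v^4}{720\,\mu\,G_N}\Big[L^2-\Phi(\mu)A^2l^{2\mu-2}\Big],\qquad \Phi(\mu)=\frac{45(\mu+1)\Gamma(\mu+2)^2}{(\mu+2)\Gamma(2\mu+4)}.
\ee
For $L=0$ this is negative at every $\mu>1$. The effective amplitude $A\lambda^{(\mu-1)/2}\Delta v^{(\mu+3)/2}$ tends to zero in the null limit. By the monotonicity found in section \ref{nolog}, $\Srel$ is therefore strictly negative at any amplitude $A\neq0$, throughout the regular branch.

The chiral limit gives a sharp check. Set $A=b/(\mu-1)$ and $L=L_0-A$. As $\mu\to1$ the profile tends to $(L_0+b\log z)z^2$, and the entropy is continuous in this limit (appendix \ref{appB}). Each term in (\ref{wave}) has a pole, and the poles must cancel. They do, because $\Phi(1)=1$. This tests both the sign and the coefficient in (\ref{Qexact}). Using $\Phi'(1)=-7/5$, the finite part is
\be
\Srel^{(2)}=-\frac{\Delta v^4}{360\,G_N}\,b\,\Big[L_0+b\Big(\log l-\frac{7}{10}\Big)\Big].
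\ee
This quadratic form in $(L_0,b)$ is indefinite for every interval.

\section{Conclusions}\label{conclude}

The entanglement first law does not see the instabilities of TMG, but the relative entropy sees every departure from an Einstein metric near the boundary. The reason is the Jacobi equation (\ref{jacobi}), in which the massive graviton acts as a negative null energy. On regular curves this reverses the QNEC exactly. Without the logarithmic mode it also reverses the positivity and monotonicity of relative entropy, once the stress tensor is removed by a conformal transformation. With the logarithmic mode, another choice of conformal frame makes the relative entropy negative.

A unitary dual obeying (\ref{CDIP}) can therefore contain no classical state that is non-Einstein near the boundary. At $\mu=1$ this excludes log gravity, and also the non-Einstein solutions of \cite{CdBD} that obey Brown-Henneaux conditions. It agrees with the expectation of \cite{MSS} that only the Einstein solutions belong to chiral gravity, and it uses no condition of global regularity.

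Our sign is established only before conjugate points. Beyond them $1-NN^\dagger$ need not be positive, and one would also need a rule for choosing between several extremal curves. We have not addressed that regime. It would also be interesting to find the analogue of (\ref{jacobi}) in other massive gravities.

\appendix

\section{Useful expressions for varying the entropy functional}\label{appA}

Consider a family of framed curves, with commuting vector fields $T$ along the curves and $V$ across them. On every curve $e^\pm(T)=0$. On the reference curve $e(T)=E_0$ and $\omega(T)=K=K^+E_++K^-E_-$. Put $J=e(V)$ and $\Omega=\omega(V)$.

The components $J^0$ and $\Omega^0$ only reparametrize the curve and boost its normal frame. They contribute $J^0+\Omega^0/\mu$ to the boundary term in (\ref{firstvar}), and they preserve $\E^\pm=0$. We set them to zero below.

Any one-form obeys $\delta\,\alpha(T)=\partial\,\alpha(V)-d\alpha(T,V)$. Hence (\ref{structure}) gives
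\begin{align}
\delta\,e(T)&=\partial J+[K,J]-[\Omega,E_0],\\
\delta\,\omega(T)&=\partial\Omega+[K,\Omega]+[E_0,J]-[E_0,\sigma J]+[J,\sigma E_0],\\
\delta\,\sigma(T)&=\partial(\sigma J)+[K,\sigma J]-[\Omega,\sigma E_0]-\mu[E_0,\sigma J]+\mu[J,\sigma E_0].
\end{align}
The condition $\delta e^\pm(T)=0$ fixes $\Omega^\pm=\mp\partial J^\pm$. The other components are
\begin{align}
\nu\equiv\delta\,e^0(T)&=K^+J^--K^-J^+,\label{A1}\\
\delta\,\omega^0(T)&=K^+\partial J^-+K^-\partial J^++m^-J^+-m^+J^-,\label{A2}\\
\delta\,\omega^\pm(T)&=\pm(1+p-\partial^2)J^\pm\mp r^\pm J^\mp,\\
\delta\,\sigma^\pm(T)&=\partial(pJ^\pm+r^\pm J^\mp)+2p\,\partial J^\pm\mp K^\pm(m^-J^++m^+J^-)\pm\mu(pJ^\pm-r^\pm J^\mp).
\end{align}
Equations (\ref{A1}) and (\ref{A2}) give (\ref{firstvar}) after one integration by parts.

For an arbitrary parameter and normal frame, $K^\pm=\omega^\pm(T)/e^0(T)$ and
\be
\E^\pm\,e^0(T)=\mu\,\omega^\pm(T)\mp T(K^\pm)-\omega^0(T)K^\pm-\sigma^\pm(T).
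\ee
Around an extremal curve, therefore,
\be
\delta\E^\pm=(\mu\mp\partial)\,\delta\omega^\pm(T)\pm\partial(\nu K^\pm)-K^\pm\,\delta\omega^0(T)-\delta\sigma^\pm(T).
\ee
We sort the terms into three groups.

The terms containing $r^\pm$ are
\be
\mp(\mu\mp\partial)(r^\pm J^\mp)-\partial(r^\pm J^\mp)\pm\mu\,r^\pm J^\mp=0 .
\ee
The other terms containing $J^\mp$ are
\be
\partial\big((K^\pm)^2J^\mp\big)-(K^\pm)^2\partial J^\mp\pm2K^\pm m^\pm J^\mp=2K^\pm(\partial K^\pm\pm m^\pm)J^\mp=\pm2\mu(K^\pm)^2J^\mp,
\ee
where the last step uses $\E^\pm=0$. Among the terms containing $J^\pm$, the two proportional to $K^\pm m^\mp$ cancel, and so do the two proportional to $\mu p$. What is left is
\be
\pm(\mu\mp\partial)(1-\partial^2)J^\pm-\partial(UJ^\pm)-U\partial J^\pm .
\ee
Altogether $\delta\E^+=PJ^++2\mu(K^+)^2J^-$ and $\delta\E^-=-P^\dagger J^--2\mu(K^-)^2J^+$, which is (\ref{jacobi}).

\section{Extremal curves near the boundary}\label{appB}

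\subsection{Asymptotic expansion}

By (\ref{falloff}), the orthonormal components of $\sigma$, $\hat\omega^0$ and $\hat\omega^\pm\mp\hat e^\pm$ are $\Os(z^2)$. At both ends $z$ is comparable to $e^{-|s|}$. For $\mu\ge1$, (\ref{Ksol}) then gives $K^+=\Os(z)$ and $K^-=\Os(z^2)$ at the initial end, and the same with $\pm$ exchanged at the final end. Consequently $U=\Os(z^2)$.

In the hatted frame at the initial end, $\nabla_tt=-K^+E_++K^-E_-$ reads
\be
\partial t^\pm-t^\pm=\mp K^\pm+\Os(z^2)+\dots,
\ee
where the dots are at least cubic in $t^\pm$ and $K^\pm$. Since $t^\pm\to0$, integration first gives $t^\pm=O(z^a)$ for every $a<1$. A second integration gives $t^+=\Os(z)$ and $t^-=2\beta z+\Os(z^2)$. Integrating $\hat e^\pm(t)=t^\pm$ yields (\ref{curveexp}).

The twist of the frame (\ref{normal}) per unit length is $\Os(z^2)$, which is integrable. So the parallel frame has the stated form, and differs from the boundary frame by a finite boost at the final end. The same steps apply to derivatives with respect to the end points.

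Finally, (\ref{jacobi}) gives $(\mu+\partial)(1-\partial^2)J^-=\Os(z^3)$ at the initial end. The only homogeneous solution that decays there is $e^s$. Hence $J^-\simeq qe^s$ may be differentiated twice, as was done in section \ref{qnec}.

\subsection{Short intervals}

The rescaling $u=u_2+\Delta u\,\tilde u$, $v=v_2+\Delta v\,\tilde v$, $z=\sqrt{\Delta u\Delta v}\,\tilde z$ brings an interval to unit size. It preserves $\Delta S$, and
\be\label{rescale}
\tilde h_{uu}=\frac{\Delta u}{\Delta v}h_{uu},\qquad \tilde h_{uv}=h_{uv},\qquad \tilde h_{vv}=\frac{\Delta v}{\Delta u}h_{vv}.
\ee
Let $\|\tilde h\|$ be the supremum of $\tilde z^{-1}|\tilde h_{ij}|$ on a fixed coordinate box around the unit geodesic, including sufficiently many derivatives $\tilde z\partial_{\tilde z}$, $\partial_{\tilde u}$, $\partial_{\tilde v}$. An interval is \emph{short} if $\|\tilde h\|$ is small enough for the construction below and for (\ref{Nbound}) to give regularity. When $b=0$, every interval in a small neighbourhood of a boundary point is short. When $b\neq0$, this is true of those with $\Delta u$ and $\Delta v$ comparable.

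Write the curve as a normal graph $y^\pm(s)$ over the AdS geodesic, with $y^\pm$ and three derivatives bounded by a multiple of $e^{-|s|/2}$. Then $\E^\pm$ is a smooth map of $(y,\tilde h)$ into functions with the same decay. At $y=\tilde h=0$ its derivative in $y^\pm$ is $\pm(\mu\mp\partial)(1-\partial^2)$. This is invertible on these spaces, since its Green function is $O((1+|s|)e^{-|s|})$.

The implicit function theorem gives a unique small solution. It depends smoothly on $\tilde h$, on $\mu$, and through (\ref{rescale}) on the end points. The difference between the integrand of (\ref{functional}) and its AdS value decays exponentially in $|s|$. So $\Delta S$ is also smooth in $\tilde h$ and $\mu$, and $\Delta S=O(\|\tilde h\|)$. At any regular curve the operator in (\ref{jacobi}) is invertible, and the same theorem continues the family.

In the frame of section \ref{nolog}, set $\Delta u=\lambda$ at fixed $\Delta v$. Then (\ref{falloff}) and (\ref{rescale}) give $\|\tilde h\|=O(\lambda^{\delta/2})+O(\lambda)$. The second term comes from $L_-(u,v)-L_-(u_2,v)$ at $\mu=1$. Nearly null intervals are therefore short, and $\Delta S(\lambda)\to0$.

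Lastly, take a bulk point close to the boundary and rescale so that it lies at $\tilde z=1$. Consider equal time intervals, labelled by their centre and radius. In AdS the midpoints of their geodesics cover a neighbourhood of this point homeomorphically. The corresponding map for the extremal curves is uniformly close to that one, so by Brouwer's theorem it also covers the point. The curves of short intervals thus fill a bulk neighbourhood of each boundary point.

\end{document}
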